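\documentclass{elsart}

\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Peak of a nonlinear reaction with fractional dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three fractional differential equations describing the
reaction $A\to B\to C$, whose second step has an arbitrary
increasing rate law. We prove that the concentration of $B$ has
exactly one peak for every order $0<\alpha\leq 1$ of the
derivative. The peak amplitude strictly increases with $\alpha$,
and its sharp lower bound is found explicitly. For the quadratic
rate law the peak time diverges as $\alpha\to 0$ at a rate set by
the golden ratio, and it attains its minimum inside the interval
$0<\alpha<1$. If $B$ is fed by several substances, a single peak
is guaranteed if and only if $\alpha\leq 1/2$ or $\alpha=1$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

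Fractional kinetic equations describe reactions with memory in
chemistry and pharmacokinetics \cite{AQS,SSMD}. In a chain
$A\to B\to C$ the main observable quantities are the largest
concentration of $B$ and the time at which it is reached. For
linear chains the solution is expressed through Mittag-Leffler
functions \cite{ABM}. The nonlinear chain with a quadratic second
step was studied by Stanislavsky \cite{St}, and this is the work
closest to ours. His simulations show one peak, an amplitude that
is monotone in the order $\alpha$, and a minimum of the peak time
near $\alpha=0.8$. As far as we know, none of these observations
has been proved.

The difficulty is that the sign of a fractional derivative does
not tell whether a function increases \cite{D16}. Feng, Li, Liu
and Xu \cite{FLLX} proved that solutions of scalar autonomous
fractional equations are monotone, by showing that the ordinary
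derivative keeps its sign. Here the derivative does change sign,
and the changes have to be counted. Different orders were compared
by Simon \cite{Si} for stable laws and the Mittag-Leffler
function, which corresponds to linear relaxation. The aim of this
work is to prove all three observations, the first two for every
increasing rate law, and to find how far the single peak survives
a change of the feed.

The paper is arranged as follows. Section~\ref{s2} introduces the
model and the tools. In Section~\ref{s3} we count the peaks.
Section~\ref{s4} compares reactions of different orders at equal
conversion of $A$. The two ends of the interval $0<\alpha\leq1$
are examined in Section~\ref{s5}. The results are collected and
discussed in Section~\ref{s6}.

\section{Theoretical model}\label{s2}

Consider the system with Caputo derivatives of order
$0<\alpha\leq 1$
\begin{equation}
\frac{d^\alpha y_1}{dt^\alpha}=-y_1\,,\qquad
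\frac{d^\alpha y_2}{dt^\alpha}=y_1-f(y_2)\,,\qquad
\frac{d^\alpha y_3}{dt^\alpha}=f(y_2)\,,\label{sys}
\end{equation}
where $y_1(0)=1$ and $y_2(0)=y_3(0)=0$. Throughout the paper
\begin{equation}
f\in C^1[0,\infty),\qquad f(0)=0,\qquad
f'>0\ \text{ on }(0,\infty).\label{rate}
\end{equation}
This includes the power laws $ky^p$ with $p\geq1$ and the
Michaelis--Menten law. The model of \cite{St} is $f(y)=y^2$. We
have $y_1=E_\alpha(-t^\alpha)$, where
$E_\alpha(z)=\sum_{n\geq0}z^n/\Gamma(1+n\alpha)$, and we write
\[
y=y_2,\qquad u=1-y_1,\qquad R=u'.
\]
The functions $y$, $u$, $y_3$ and their derivatives are continued
by zero to $t<0$. With the fractional integral
$J^\alpha\varphi(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}
\varphi(s)\,ds$ the second equation takes the form
\begin{equation}
y+J^\alpha f(y)=J^\alpha S\,,\label{int}
\end{equation}
where $S=y_1$ and $J^\alpha S=u$. If $B$ is produced from finitely
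many substances with amounts $a_i>0$ and rate constants $k_i>0$,
then Eq.~(\ref{int}) holds with the \emph{mixed feed}
\begin{equation}
S(t)=\sum_i a_ik_iE_\alpha(-k_it^\alpha)\,,\qquad
J^\alpha S<\sum_i a_i\,.\label{mix}
\end{equation}

For $\alpha<1$ we use the Marchaud form of the derivative,
\[
\mathcal D\varphi(t)=\lim_{\varepsilon\to0}\int_\varepsilon^\infty
[\varphi(t)-\varphi(t-h)]\,\nu(h)\,dh\,,\qquad
\nu(h)=\frac{\alpha h^{-1-\alpha}}{\Gamma(1-\alpha)}\,,
\]
for functions vanishing at $t<0$. If $\varphi$ is locally
integrable on $[0,\infty)$ and continuous on $(0,\infty)$, then
$\mathcal DJ^\alpha\varphi(t)=\varphi(t)$ at every $t>0$. Indeed,
by \cite[Lemma~6.1]{SKM} the truncated integral equals
$\int_0^\infty\mathcal K(\xi)\varphi(t-\varepsilon\xi)\,d\xi$,
where $\mathcal K$ is a probability density of order
$\xi^{\alpha-2}$ at infinity. For locally integrable functions of
class $C^1(0,\infty)$, integration by parts identifies
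$\mathcal D$ with the Riemann--Liouville derivative. In particular
$\mathcal Dt^{\alpha-1}=0$, and $\mathcal D$ is the Caputo
derivative if the function is also absolutely continuous and
vanishes at zero. The definition gives the well-known extremum
principle (cf.\ \cite{Lu}): \emph{if $\varphi$ attains at $t>0$
its maximum over $(-\infty,t]$, then $\varphi(t)\geq0$ and
$\mathcal D\varphi(t)\geq0$.}

Let $S$ be continuous and positive, and fix a bounded time
interval. Continue $f$ linearly below $0$ and above
$\max J^\alpha S$. By the standard theory \cite[Ch.~6]{D10},
Eq.~(\ref{int}) has a unique continuous solution, which depends
continuously on $S$ and $\alpha$. At a non-positive minimum at a
time $t>0$ we would have $0\geq\mathcal Dy=S-f(y)>0$. Hence
$0<y<J^\alpha S$ for $t>0$, the continuation of $f$ plays no role,
and the solution is global.

Now let $S$ have the form (\ref{mix}). As in \cite{FLLX}, we
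differentiate the integral equation. The quotients
$v_h=[y(t)-y(t-h)]/h$ satisfy $v_h+J^\alpha(q_hv_h)=g_h$, where
$q_h\to q=f'(y)\geq0$ uniformly and $g_h\to(J^\alpha S)'$ in $L^1$
on bounded intervals. The Neumann series for this Volterra
equation shows that $v_h$ converges in $L^1$. Thus $y$ is
absolutely continuous, and $v=y'$ obeys
\begin{equation}
v+J^\alpha(qv)=(J^\alpha S)'
=\frac{S(0)\,t^{\alpha-1}}{\Gamma(\alpha)}+J^\alpha S'\,.\label{v}
\end{equation}
The same series shows that $t^{1-\alpha}v$ is continuous on
$[0,\infty)$ and positive at zero. Applying $\mathcal D$, we get
\begin{equation}
\mathcal Dv+qv=S'\,,\qquad\text{and likewise}\qquad
\mathcal DR=-R\,.\label{Dv}
\end{equation}

Finally, for $\alpha<1$ we need the spectral representation
\cite{Ma}
\begin{equation}
E_\alpha(-t^\alpha)=\int_0^\infty e^{-rt}\mu(r)\,\frac{dr}{r}\,,
\qquad \mu(r)=\frac{1}{\pi}\,
\frac{r^\alpha\sin\pi\alpha}{1+2r^\alpha\cos\pi\alpha+r^{2\alpha}}\,.
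\label{spec}
\end{equation}
It shows that $R=\int_0^\infty e^{-rt}\mu\,dr$ is positive,
decreasing and convex. With $z=r^\alpha$ we have
\[
\frac{r\mu'}{\mu}=\frac{\alpha(1-z^2)}{1+2z\cos\pi\alpha+z^2}
\leq A=\frac{\alpha}{\sin\pi\alpha}\,,
\]
because $(1-\sin\pi\alpha)+2z\cos\pi\alpha+(1+\sin\pi\alpha)z^2$
is a perfect square. For $\alpha\leq1/2$ even $r\mu'/\mu<\alpha$.
Integration by parts in $r$ therefore gives
\begin{equation}
tR''\leq-(2+A)R'\quad(\alpha<1),\qquad
-tR'<(1+\alpha)R\quad(\alpha\leq1/2).\label{el}
\end{equation}

\section{Number of peaks}\label{s3}

We say that $y$ has a \emph{single peak} at $T$ if $y'>0$ on
$(0,T)$ and $y'<0$ on $(T,\infty)$. For any feed (\ref{mix}) the
integral $J^\alpha f(y)$ is bounded, so that
$\liminf_{t\to\infty}y=0$. Since $v$ is positive at small times,
it has a first zero $T$. If $\alpha=1$, the equation $v'+qv=S'<0$
gives $v<0$ after $T$. Let $\alpha<1$, and put
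\[
\Psi(t)=-S'(t)-\int_0^Tv(s)\,\nu(t-s)\,ds\,,\qquad t\geq T.
\]
Equation (\ref{Dv}) at the time $T$ says that $\Psi(T)=0$. For a
single peak it is enough to show that
\begin{equation}
\Psi(t)>0\qquad\text{for all }t>T.\label{crit}
\end{equation}
Indeed, let $\tilde v$ equal $v$ for $t\geq T$ and zero before.
This function is continuous, and
$\mathcal D\tilde v+q\tilde v=-\Psi<0$ for $t>T$. If $v(t_1)\geq0$
for some $t_1>T$, then $\tilde v$ attains its maximum over
$(-\infty,t_1]$ at a point of $(T,t_1]$. This contradicts the
extremum principle.

\emph{For $\alpha\leq1/2$ every mixed feed gives a single peak.}
The function $-S'$ is a positive combination of dilations of $R$,
so $-t^{1+\alpha}S'$ strictly increases by (\ref{el}). Also
$\nu(t-s)\leq(T/t)^{1+\alpha}\nu(T-s)$ for $0<s<T<t$. Hence
$\Psi(t)>(T/t)^{1+\alpha}\Psi(T)=0$.

\emph{For $1/2<\alpha<1$ the system (\ref{sys}) gives a single
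peak.} Now $-S'=R$, and (\ref{v}) yields $0<v<R$ on $(0,T)$. The
idea is to replace $v$ by the worst function between these bounds,
which removes $f$ from the problem. The integral
$\int_0^\tau R(s)\nu(T-s)\,ds$ increases from $0$ to $\infty$ as
$\tau$ runs over $(0,T)$. We choose $\tau$ so that it equals
$R(T)$, and define
\[
\Theta(t)=R(t)-\int_0^\tau R(s)\,\nu(t-s)\,ds\,,\qquad t>\tau .
\]
Then $\Theta(T)=\Psi(T)=0$. The function
$\Delta=R\,\mathbf 1_{(0,\tau)}-v$ is positive on $(0,\tau)$ and
negative on $(\tau,T)$, and $\int_0^T\Delta(s)\nu(T-s)\,ds=0$. For
$t>T$ the ratio $\varrho(s)=\nu(t-s)/\nu(T-s)$ decreases in $s$.
Therefore
\begin{equation}
\Psi(t)-\Theta(t)=\int_0^T\Delta(s)\,\nu(T-s)\,
[\varrho(s)-\varrho(\tau)]\,ds\geq0\,.\label{bath}
\end{equation}
We shall show that $\Theta'>0$ at every zero of $\Theta$. Then
$\Theta>0$ after $T$, and (\ref{crit}) follows from (\ref{bath}).

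Let $\Theta(t)=0$ and $P=-tR'(t)/R(t)$. If $P\leq1+\alpha$, then
\[
\Theta'(t)=R'(t)+(1+\alpha)\int_0^\tau\frac{R(s)\nu(t-s)}{t-s}\,ds
>\frac{1+\alpha-P}{t}\,R(t)\geq0\,.
\]
Suppose that $P>1+\alpha$. Put $\ell=t-\tau$, $g(s)=R(\tau+s)$ and
$\kappa(s)=-sg'(s)/g(s)$ for $s\geq0$. The equation
$\mathcal DR=-R$ gives, for every $\ell>0$,
\begin{equation}
\Gamma(1-\alpha)\,\ell^\alpha\,\Theta(\tau+\ell)=
\alpha\int_0^1\frac{g(\ell\xi)-g(\ell)}{(1-\xi)^{1+\alpha}}\,d\xi
-g(\ell)\,.\label{Th}
\end{equation}
Apply $\ell\,d/d\ell+\kappa(\ell)$ to both sides. At our zero this
yields
\begin{equation}
\Gamma(1-\alpha)\,\ell^{1+\alpha}\,\Theta'(t)=
\alpha\int_0^1\frac{\kappa(\ell)-\kappa(\ell\xi)}
{(1-\xi)^{1+\alpha}}\,g(\ell\xi)\,d\xi\,.\label{Thp}
\end{equation}
It remains to check that $\kappa(s)<\kappa(\ell)$ for $0<s<\ell$.
By convexity, $g(\ell\xi)-g(\ell)\geq(1-\xi)\kappa(\ell)g(\ell)$.
Since (\ref{Th}) vanishes, we find
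$\kappa(\ell)\leq(1-\alpha)/\alpha$. But $\kappa(\ell)=P\ell/t$,
and so
\[
\frac{\ell}{t}<\frac{1-\alpha}{\alpha(1+\alpha)}\,.
\]
At any $s\leq\ell$ with $\kappa(s)\geq\kappa(\ell)$, the first
inequality in (\ref{el}) gives
\begin{align*}
\frac{s\kappa'(s)}{\kappa(s)}&=1+\kappa(s)+\frac{sg''(s)}{g'(s)}
\geq1+(P-2-A)\frac{\ell}{t}\\
&>1-\frac{(1-\alpha)^2+A(1-\alpha)}{\alpha(1+\alpha)}
>1-\frac{1}{1+\alpha}>0\,.
\end{align*}
Here we used $(1-\alpha)^2<\alpha/2$ and
$\sin\pi\alpha\geq2(1-\alpha)$, both valid for $\alpha>1/2$. Thus
$\kappa$ is strictly increasing wherever it is not below
$\kappa(\ell)$. Had it reached this level before $\ell$, it could
not return to it at $\ell$. Hence (\ref{Thp}) is positive, and the
proof is complete.

Two consequences for the system (\ref{sys}) are immediate. First,
$y_3'=R-v>0$ at all times. Second, $y\to0$ and $y_3\to1$. For
$\alpha<1$ the Laplace image of $f(y)=\mathcal Dy_3$ therefore
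behaves like $\lambda^{\alpha-1}$ as $\lambda\to0$. Since $f(y)$
is eventually monotone, Karamata's Tauberian theorem
\cite[XIII.5]{Fe} gives
\begin{equation}
f(y(t))\sim\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\,,\qquad
t\to\infty.\label{tail}
\end{equation}

\emph{For $1/2<\alpha<1$ and every $f$, some feed with two
components gives at least two peaks.} Fix $m>0$ and $0<b\leq m$,
and first take $S=f(m)+bE_\alpha(-t^\alpha)$. All terms of
(\ref{int}) are non-negative and grow at most polynomially, so
that we may pass to Laplace images. The result is
\begin{align*}
N(\lambda)&=\int_0^\infty e^{-\lambda t}
\bigl[f(m)-f(y)+\lambda^\alpha(m-y)\bigr]dt\\
&=\frac{(m-b)\lambda^{\alpha-1}+m\lambda^{2\alpha-1}}
{1+\lambda^\alpha}\,.
\end{align*}
The integrand has the sign of $m-y$. For $b=m$ we have $N\to0$ as
$\lambda\to0$, because $\alpha>1/2$. This is impossible if
$y\leq m$ everywhere, as $y(0)=0$. So $y(t_1)>m$ for some $t_1$.
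Fix $b<m$ so close to $m$ that this inequality persists. Now
$N\to+\infty$, and hence $y(t_2)<m$ for some $t_2>t_1$. If
$y\leq y(t_2)$ at all later times, then
$\liminf\lambda N\geq f(m)-f(y(t_2))>0$, whereas $\lambda N\to0$.
Thus there is $t_3>t_2$ with
\[
y(t_1)>y(t_2),\qquad y(t_3)>y(t_2).
\]
These inequalities persist when the constant $f(m)$ in $S$ is
replaced by $f(m)E_\alpha(-kt^\alpha)$ with small $k>0$. We obtain
the feed (\ref{mix}) with $a_1=b$, $k_1=1$, $a_2=f(m)/k$, $k_2=k$.
For this feed $\liminf_{t\to\infty}y=0$, so $y$ has a local
maximum on each side of $t_2$.

\section{Comparison of orders}\label{s4}

We return to (\ref{sys}) and mark the order by a subscript. Let
$T_\alpha$ be the peak time and $M_\alpha=y_\alpha(T_\alpha)$ the
amplitude. Both are continuous on $0<\alpha\leq1$, because the
solution is continuous in $\alpha$ and the peak is single. We
prove that \emph{$M_\alpha<M_\beta$ for $0<\alpha<\beta\leq1$.}

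The two reactions will be compared at equal conversion rather than
at equal time. For $0<c<1$ define $t_\alpha(c)$ by
$u_\alpha(t_\alpha(c))=c$. We need the auxiliary fact that
\begin{equation}
\frac{t_\alpha(c)^\alpha}{t_\beta(c)^\beta}\quad
\text{is non-decreasing in $c$ and at least}\quad
\frac{\Gamma(1+\alpha)}{\Gamma(1+\beta)}\,.\label{star}
\end{equation}
This is a comparison in the star order \cite{SS}. Its first step
uses the single crossing of trigonometric quantile functions, a
technique employed in \cite{Si}.

The substitution
$r=r_\alpha(p)=[\sin\pi\alpha p/\sin\pi\alpha(1-p)]^{1/\alpha}$
turns $\mu\,dr/r$ into $dp$. Hence
$E_\alpha(-t^\alpha)=\int_0^1e^{-tr_\alpha(p)}dp$, which is also
true for $\alpha=1$. The derivative
\[
\frac{d\ln r_\alpha}{dp}=\pi[\cot\pi\alpha p+\cot\pi\alpha(1-p)]
\]
strictly decreases in $\alpha$ and vanishes for $\alpha=1$. Fix
$c$ and put $X_\alpha(p)=t_\alpha(c)r_\alpha(p)$. Then $X_\beta$
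is non-decreasing and $X_\alpha/X_\beta$ is strictly increasing.
Both $e^{-X_\alpha}$ and $e^{-X_\beta}$ have the integral $1-c$.
So $X_\alpha$ and $X_\beta$ cross at some level $z_0$, and
$X_\beta(p)$ always lies between $z_0$ and $X_\alpha(p)$. The
function $\chi(z)=(z+1-z_0)e^{-z}$ increases up to $z_0$ and
decreases afterwards. Integrating
$\chi(X_\alpha)\leq\chi(X_\beta)$ over $p$, we get
\[
t_\alpha R_\alpha(t_\alpha)\leq t_\beta R_\beta(t_\beta)\,.
\]
Since $d\ln t_\alpha/dc=1/[t_\alpha R_\alpha(t_\alpha)]$, the
ratio $t_\alpha/t_\beta$ is non-decreasing.

This estimate improves itself. The image of $R$ is
$1/(1+\lambda^\alpha)$, and differentiation in $\lambda$ gives
$tR=\alpha(u-R*u)$, where $*$ is convolution. This identity is
familiar from the fractional Poisson process \cite{La}. In terms
of $t_\alpha$ it reads
\[
\frac{t_\alpha R_\alpha(t_\alpha)}{\alpha}
=c-\mathrm{area}\Bigl\{(c_1,c_2)\in(0,c)^2:
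\frac{t_\alpha(c_1)}{t_\alpha(c)}+
\frac{t_\alpha(c_2)}{t_\alpha(c)}\leq1\Bigr\}.
\]
We have just seen that
$t_\alpha(c_i)/t_\alpha(c)\leq t_\beta(c_i)/t_\beta(c)$, so the
area for $\alpha$ is at least that for $\beta$. Hence
$d\ln t_\alpha^\alpha/dc\geq d\ln t_\beta^\beta/dc$. As
$t_\alpha^\alpha\sim\Gamma(1+\alpha)c$ for $c\to0$, this proves
(\ref{star}).

Now freeze the solution of order $\beta$ at its peak. Put
\[
\bar y(\rho)=y_\beta(\min(\rho,T_\beta)),\qquad Z=u_\beta-\bar y,
\qquad F=\frac{d^\beta Z}{d\rho^\beta}\,.
\]
Then $Z\in C^1(0,\infty)$ and $Z'\geq0$. The function $F$ is
continuous. On $[0,T_\beta]$ it equals $f(y_\beta)$ and strictly
increases from zero. After $T_\beta$ it decreases, since there
$F'=-\Psi<0$ by (\ref{crit}) (for $\beta=1$, $F'=-e^{-\rho}$).
Thus $F$ is absolutely continuous, and $Z'=J^\beta F'$.

Let $\theta(t)=t_\beta(u_\alpha(t))$, and let $\eta$ be the
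inverse function. Fix $t>0$ and put $b=\theta(t)$. By
(\ref{star}), for $\rho<b$,
\[
[\eta(b)-\eta(\rho)]^\alpha\geq
\frac{\Gamma(1+\alpha)}{\Gamma(1+\beta)}\,b^\beta
\bigl[1-(\rho/b)^{\beta/\alpha}\bigr]^\alpha.
\]
We insert this into the derivative of order $\alpha$, use
$Z'=J^\beta F'\geq0$ and interchange the integrals:
\begin{equation}
\mathcal D(Z\circ\theta)(t)=\frac{1}{\Gamma(1-\alpha)}\int_0^b
\frac{Z'(\rho)\,d\rho}{[\eta(b)-\eta(\rho)]^\alpha}
\leq\int_0^bF'(s)\,I(s/b)\,ds\,,\label{tr}
\end{equation}
where
\[
I(\sigma)=\frac{\beta\sin\pi\alpha}{\pi\alpha}\int_\sigma^1
(\rho-\sigma)^{\beta-1}(1-\rho^{\beta/\alpha})^{-\alpha}d\rho\,.
\]
Euler's beta integral gives $I(0)=1$. Substitute
$\rho=\sigma+(1-\sigma)\xi$. Convexity of the power
$\beta/\alpha>1$ yields
$1-\rho^{\beta/\alpha}\geq(1-\sigma)(1-\xi^{\beta/\alpha})$, and
hence
\[
0<I(\sigma)\leq(1-\sigma)^{\beta-\alpha}<1\,,\qquad0<\sigma<1.
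\]
Dropping the negative part of $F'$ in (\ref{tr}), we obtain
$\mathcal D(Z\circ\theta)<f(\bar y\circ\theta)$.

Since $u_\alpha=u_\beta\circ\theta$, the difference
$d=y_\alpha-\bar y\circ\theta$ equals
$Z\circ\theta-J^\alpha f(y_\alpha)$. Therefore
\[
\mathcal Dd<f(\bar y\circ\theta)-f(y_\alpha)\,,\qquad t>0.
\]
The right-hand side is non-positive wherever $d\geq0$. By the
extremum principle $d<0$ for all $t>0$, that is,
\begin{equation}
y_\alpha(t_\alpha(c))<\max_{0<c'\leq c}y_\beta(t_\beta(c'))\,,
\qquad0<c<1.\label{cmp}
\end{equation}
In particular $M_\alpha<M_\beta$.

\section{Asymptotic approximation}\label{s5}

In this section $u$ and $y$ are regarded as functions of
$x=t^\alpha/\Gamma(1+\alpha)$. Let $x_\alpha$ be the position of
the peak, so that
\begin{equation}
T_\alpha=[\Gamma(1+\alpha)\,x_\alpha]^{1/\alpha}.\label{Tx}
\end{equation}

We begin with $\alpha\to0$. If $\varphi(x)$ is of class $C^1$ and
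$\varphi(0)=0$, then
\[
\mathcal D\varphi=\int_0^1\varphi'(x\xi)\,
\frac{\sin\pi\alpha}{\pi\alpha}\,(1-\xi^{1/\alpha})^{-\alpha}d\xi\,.
\]
The weight has integral one and is at least
$\sin\pi\alpha/(\pi\alpha)=1-O(\alpha^2)$. Its $L^1$ distance from
$1$ is thus $O(\alpha^2)$, and
\begin{equation}
\mathcal D\varphi=\varphi(x)/x+O(\alpha^2)\label{loc}
\end{equation}
uniformly for bounded $x$. Put $U=x\partial_xu$ and
$V=x\partial_xy$. From the scaling rule
$x\partial_xJ^\alpha\varphi=J^\alpha(\varphi+x\partial_x\varphi)$
we obtain the four equations
\begin{equation}
\begin{aligned}
\mathcal Du+u&=1\,,&\mathcal Dy+f(y)&=1-u\,,\\
\mathcal DU+U&=1-u\,,\quad&\mathcal DV+f'(y)V&=1-u-f(y)-U\,.
\end{aligned}\label{four}
\end{equation}
With division by $x$ in place of $\mathcal D$, they are solved by
\[
u_0=\frac{x}{1+x}\,,\qquad y_0+xf(y_0)=u_0\,,\qquad
U_0=xu_0'\,,\qquad V_0=xy_0'\,.
\]
If $d(0)=0$ and $|\mathcal Dd+qd|\leq\varepsilon$ with some
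$q\geq0$, then $|d|\leq\varepsilon x$. To see this, apply the
extremum principle to $\pm d-\varepsilon'x$ with
$\varepsilon'>\varepsilon$, noting that $\mathcal Dx=1$. We use
this bound and (\ref{loc}) in each of Eqs.~(\ref{four}) in turn.
It follows that $u-u_0$, $U-U_0$ and $y-y_0$ are $O(\alpha^2)$ for
bounded $x$. If $f\in C^2$, the same holds for $V-V_0$.

The limit profile satisfies
$[1+xf'(y_0)]\,y_0'=(1+x)^{-2}-f(y_0)$. At a critical point,
therefore, $f(y_0)=(1+x)^{-2}$ and $y_0=x^2(1+x)^{-2}$. There is
exactly one such point $x_0$. Together with $M_0=y_0(x_0)$ it is
determined by
\begin{equation}
\sqrt{M_0}+\sqrt{f(M_0)}=1\,,\qquad x_0=\sqrt{M_0/f(M_0)}\,.
\label{M0}
\end{equation}
One more differentiation gives $y_0''(x_0)<0$. For small $\alpha$
we have $y(x_0)>y(2x_0)$, so the single peak of $y$ lies in
$(0,2x_0)$. Hence $M_\alpha=M_0+O(\alpha^2)$. If $f\in C^2$, then
$V$ changes sign within $O(\alpha^2)$ of the simple zero $x_0$ of
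$V_0$. Thus $x_\alpha=x_0+O(\alpha^2)$, and (\ref{Tx}) gives
\begin{equation}
T_\alpha=e^{-\gamma}x_0^{1/\alpha}\,[1+O(\alpha)]\,,\qquad
\alpha\to0,\label{T0}
\end{equation}
where $\gamma$ is Euler's constant.

We turn to $\alpha\to1$ and take $f(y)=y^2$. We prove that
\emph{$dT_\alpha/d\alpha>0$ at $\alpha=1$.} In the variable $x$,
\[
J^\alpha\varphi(x)=x\int_0^1(1-\xi^{1/\alpha})^{\alpha-1}
\xi^{1/\alpha-1}\varphi(x\xi)\,d\xi\,.
\]
Near $\alpha=1$ the kernel is a $C^1$ function of $\alpha$ with
values in $L^1(0,1)$. So $J^\alpha$ is a $C^1$ family of operators
on $C^2[0,2]$. By the implicit function theorem, $u$ and $y$ are
$C^1$ in $\alpha$ with values in this space. Differentiating
\[
J^\alpha x^n=\frac{\Gamma(1+\alpha)\Gamma(1+n\alpha)}
{\Gamma(1+(n+1)\alpha)}\,x^{n+1}
\]
at $\alpha=1$ gives $-H_nx^{n+1}/(n+1)$, where $H_n$ is the $n$th
harmonic number and $H_0=0$. By density of polynomials,
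$\partial_\alpha J^\alpha=-J^1\mathcal H$ at $\alpha=1$, where
\[
\mathcal H\varphi(x)=\int_0^x\frac{\varphi(x)-\varphi(s)}{x-s}\,ds
=\int_0^x\varphi'(s)\ln\frac{x}{x-s}\,ds\,.
\]

From now on all functions are taken at $\alpha=1$, with $T=T_1$
and $M=M_1=e^{-T/2}$. The Riccati equation $y'+y^2=e^{-x}$ has the
solution $y=w'/w$, where $w''=e^{-x}w$, $w(0)=1$, $w'(0)=0$.
Explicitly,
\[
w=\sum_{n\geq0}\frac{C_0+C_1(x+2H_n)}{(n!)^2}\,e^{-nx},\quad
C_0=\sum_{n\geq0}\frac{1-2nH_n}{(n!)^2}\,,\quad
C_1=\sum_{n\geq0}\frac{n}{(n!)^2}\,.
\]
The equation and $w'(0)=0$ are checked termwise, and $w(0)=1$
follows from the constancy of the Wronskian with
$\sum e^{-nx}/(n!)^2$. The terms with $n\leq6$ suffice to give
$C_0=-1.5565\ldots$, $C_1=1.5906\ldots$ and
\[
1.619<w(1.3)<1.620\,,\qquad0.841<w'(1.3)<0.842\,.
\]
Thus $0.519<y(1.3)<0.521<e^{-0.65}$. So $y$ is still increasing at
$1.3$, and $e^{-T/2}>0.519$. Consequently
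\begin{equation}
1.3<T<1.312\,,\qquad M<0.523\,,\qquad 2M/w(T)^2<0.4\,.\label{num}
\end{equation}

We also have $w^2\leq1+x^2$ on $[0,T]$. Indeed, with $p=x/(1+x^2)$,
\[
(y-p)'+(y+p)(y-p)=e^{-x}-(1+x^2)^{-2}.
\]
The function $x-2\ln(1+x^2)$ rises from zero and then decreases on
$[0,T]$. So the right-hand side is first negative and changes sign
at most once, and the same holds for $y-p$. Hence $w^2/(1+x^2)$ is
largest at an end of the interval. It equals $1$ at zero, while
$w(T)^2<1.62^2e^{0.024M}<2.69<1+T^2$.

The variations $\omega=-\partial_\alpha u$ and
$\zeta=-\partial_\alpha y$ vanish at $x=0$ and satisfy
\[
\omega'+\omega=\mathcal He^{-x},\qquad
\zeta'+2y\zeta=\omega'-\mathcal H(y^2)\,.
\]
Since $\mathcal He^{-x}=-e^{-x}\sum_{n\geq1}x^n/(n\,n!)$, we find
\[
G=-\omega'=e^{-x}\Bigl[x-\sum_{n\geq2}\frac{x^n}{n(n-1)\,n!}\Bigr].
\]
On $[0,1.312]$ this gives
$0\leq x-0.295x^2\leq e^xG\leq x-x^2/4$. The function
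$Q=G+\mathcal H(y^2)$ is non-negative on $[0,T]$, and
$(w^2\zeta)'=-w^2Q$. By (\ref{num}),
\[
-\zeta'(T)=Q(T)-\frac{2M}{w(T)^2}\int_0^Tw^2Q\,dx\geq\mathcal LQ\,,
\]
where $\mathcal L\varphi=\varphi(T)-0.4\int_0^T(1+x^2)\varphi\,dx$.
As $y''(T)=-e^{-T}$, the peak moves with
$dx_\alpha/d\alpha=-e^T\zeta'(T)$. Then (\ref{Tx}) yields
\begin{equation}
\frac{dT_\alpha}{d\alpha}\Big|_{\alpha=1}\geq T(1-\gamma-\ln T)
+e^T\mathcal LG+e^T\mathcal L\mathcal H(y^2)\,.\label{dT}
\end{equation}

The first term exceeds $0.19$ by (\ref{num}). The second is at
least
\[
T-0.295T^2-0.4\Bigl[\frac{e^T-1-T}{2}+\frac{T^2+T^4}{4}\Bigr]
>0.80-0.75=0.05\,.
\]
For the third we write
$\mathcal L\mathcal H(y^2)=\int_0^T(y^2)'(s)K(s/T)\,ds$, where
\[
K(\sigma)=\Lambda-0.4\int_\sigma^1(T+T^3\xi^2)
\ln\frac{\xi}{\xi-\sigma}\,d\xi\,,\qquad
\Lambda=-\ln(1-\sigma)\geq\sigma .
\]
The two integrals are estimated by concavity and by parts:
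\begin{align*}
\int_\sigma^1\ln\frac{\xi}{\xi-\sigma}\,d\xi
&=-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)
\leq\sigma\ln2+\ln\frac32\,,\\
\int_\sigma^1\xi^2\ln\frac{\xi}{\xi-\sigma}\,d\xi
&=\frac{1-\sigma^3}{3}\,\Lambda+\frac{\sigma}{3}\int_\sigma^1
\Bigl(\xi+\sigma+\frac{\sigma^2}{\xi}\Bigr)d\xi\leq\frac23\Lambda\,.
\end{align*}
In the last step we used $\int_\sigma^1(\xi+2\sigma)\,d\xi\leq0.9$.
With $T<1.312$ we get
\[
K(\sigma)\geq0.39\,\sigma-0.525\Bigl(\sigma\ln2+\ln\frac32\Bigr)
>-0.22\,.
\]
The function $(y^2)'$ is non-negative on $[0,T]$ and has the
integral $e^{-T}$. So the third term in (\ref{dT}) exceeds
$-0.22$, and the whole sum exceeds $0.02$.

\section{Results and Discussion}\label{s6}

For every rate law (\ref{rate}) we have proved the following.
\begin{enumerate}
\item For each $0<\alpha\leq1$ the concentration $y_2$ in
(\ref{sys}) has a single peak, and $y_3$ strictly increases. For
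$\alpha<1$ the decay after the peak obeys (\ref{tail}).
\item The amplitude $M_\alpha$ is continuous and strictly
increasing on $0<\alpha\leq1$. It satisfies
\[
\sqrt{M_\alpha}+\sqrt{f(M_\alpha)}>1\,,
\]
and the difference of the two sides is $O(\alpha^2)$ as
$\alpha\to0$. For $f\in C^2$ the peak time obeys (\ref{T0}).
\item All mixed feeds (\ref{mix}) give a single peak if and only
if $\alpha\leq1/2$ or $\alpha=1$.
\end{enumerate}

For the quadratic law, Eq.~(\ref{M0}) gives $x_0^2=1+x_0$. The
amplitude thus runs exactly once through the interval
\[
\frac{3-\sqrt5}{2}<M_\alpha\leq M_1\,,\qquad0.519<M_1<0.523\,,
\]
and the peak time behaves as
\[
T_\alpha\sim e^{-\gamma}\Bigl(\frac{1+\sqrt5}{2}\Bigr)^{1/\alpha},
\qquad\alpha\to0.
\]
The function $T_\alpha$ is continuous, tends to infinity at zero
and has a positive derivative at $\alpha=1$. Hence it attains its
minimum strictly inside $0<\alpha<1$. This establishes the three
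features observed in \cite{St}. That paper also asks which term of
the equation for $y_2$ dominates at large times. By (\ref{tail})
the reaction term balances the feed, and
$y_2\sim t^{-\alpha/2}/\sqrt{\Gamma(1-\alpha)}$ for $\alpha<1$. We
have not proved that the minimum of $T_\alpha$ is unique, and its
location near $0.8$ remains a numerical finding of \cite{St}.

In physical terms, stronger memory always lowers the best yield of
the intermediate, whatever the rate law. Its effect on the peak
time is not universal. By (\ref{M0}) and (\ref{T0}), as
$\alpha\to0$ the peak moves to infinity if $f(1/4)<1/4$ and to
zero if $f(1/4)>1/4$. The third result shows that the single peak
of (\ref{sys}) does not follow merely from the complete
monotonicity of the feed. For $1/2<\alpha<1$ two steadily decaying
sources can produce two peaks, which is impossible in ordinary
kinetics.

\begin{thebibliography}{99}

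\bibitem{AQS} R. Ashurov, N. Qutlimurotova, I. Sulaymonov,
Fractional differential equations in chemical modeling: from
memory and anomalous transport to mathematically justified models,
arXiv:2610.41817.

\bibitem{SSMD} P. Sopasakis, H. Sarimveis, P. Macheras,
A. Dokoumetzidis, Fractional calculus in pharmacokinetics,
J. Pharmacokinet. Pharmacodyn. 45 (2018) 107--125.

\bibitem{ABM} R. Almeida, N.R.O. Bastos, M.T.T. Monteiro,
Modelling some real phenomena by fractional differential
equations, arXiv:1511.06202.

\bibitem{St} A.A. Stanislavsky, Nonlinear reaction with fractional
dynamics, arXiv:1111.3203.

\bibitem{D16} K. Diethelm, Monotonicity of functions and sign
changes of their Caputo derivatives, arXiv:1510.03285.

\bibitem{FLLX} Y. Feng, L. Li, J.-G. Liu, X. Xu, Continuous and
discrete one dimensional autonomous fractional ODEs,
arXiv:1703.02636.

\bibitem{Si} T. Simon, Comparing Fr\'echet and positive stable
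laws, Electron. J. Probab. 19 (2014), arXiv:1310.1888.

\bibitem{SKM} S.G. Samko, A.A. Kilbas, O.I. Marichev, Fractional
Integrals and Derivatives: Theory and Applications, Gordon and
Breach, Yverdon, 1993.

\bibitem{Lu} Yu. Luchko, Maximum principle for the generalized
time-fractional diffusion equation, J. Math. Anal. Appl. 351
(2009) 218--223.

\bibitem{D10} K. Diethelm, The Analysis of Fractional Differential
Equations, Springer, Berlin, 2010.

\bibitem{Ma} F. Mainardi, On some properties of the Mittag-Leffler
function $E_\alpha(-t^\alpha)$, completely monotone for $t>0$ with
$0<\alpha<1$, arXiv:1305.0161.

\bibitem{Fe} W. Feller, An Introduction to Probability Theory and
Its Applications, vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{SS} M. Shaked, J.G. Shanthikumar, Stochastic Orders,
Springer, New York, 2007.

\bibitem{La} N. Laskin, Fractional Poisson process, Commun.
Nonlinear Sci. Numer. Simul. 8 (2003) 201--213.

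\end{thebibliography}

\end{document}
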